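\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{example}{Example}
\newcommand{\e}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rmod}{\mbox{$R$-Mod}}
\DeclareMathOperator{\mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\inj}{inj}
\title{Random homomorphisms and the rank functions\\ of hyperfinite modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Elek proved that two modules over a string algebra over a finite field have
large isomorphic submodules, provided that their dimensions and their rank
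functions are close. We give a short proof of this theorem by estimating the
average size of the kernel of a homomorphism.

The estimate holds over every finite dimensional algebra. Hence it also proves
Elek's conjecture that the theorem extends to all algebras of amenable
representation type. In fact, only one of the two modules has to come from a
hyperfinite family.
\end{abstract}

\tableofcontents

\section{Introduction}
By a theorem of Auslander \cite{Aus}, a module $M$ over a finite dimensional
algebra is determined by the dimensions of the spaces $\Hom(Y,M)$. If we know
only finitely many of these numbers, and only up to a small fraction of
$\dim M$, then the most we can expect is to recover a large submodule of $M$.

\begin{example}\label{example}
Let $R=K[a,b]/(a^2,ab,b^2)$. An $n\times n$ matrix $C$ over $K$ defines a module
$M_C=K^n\oplus K^n$ by
$$a(v,w)=(0,v),\qquad b(v,w)=(0,Cv)\,.$$
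The companion matrices of distinct monic polynomials of degree $n$ give
non-isomorphic modules. However, these matrices differ only in their last
columns, so the modules share the submodule $K^{n-1}\oplus K^n$ of codimension
one.
\end{example}

\vskip 0.1in
\noindent
{\bf Rank functions.}
Throughout, $K$ is a finite field with $q$ elements and $R$ is a finite
dimensional $K$-algebra. Modules are finite dimensional left $R$-modules,
$\rmod$ is the set of their isomorphism classes, and dimensions and spans are
taken over $K$. Since $K$ is finite, there are only finitely many isomorphism
classes in each dimension. The {\bf rank function} of a non-zero module $M$ is
$$\rk_M(A):=\frac{\rank(A:M^l\to M^k)}{\dim M}\,,\qquad
A\in\mat_{k\times l}(R)\,.$$
It belongs to the space $\Syl(R)$ of Sylvester rank functions, which is compact
and metrizable in the topology of pointwise convergence. Let $d_R$ be any metric
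inducing this topology. All we need to know about $d_R$ is that, by compactness,
each function $\rk\mapsto\rk(A)$ is uniformly continuous.

\vskip 0.1in
\noindent
{\bf Hyperfiniteness.}
The following notions are due to Elek \cite{Elek}. A family $\cM\subset\rmod$ is
{\bf hyperfinite} if for each $\e>0$ there is a finite list of modules such that
every $M\in\cM$ has a submodule of dimension at least $(1-\e)\dim M$ which is a
direct sum of copies of modules from the list. An algebra of infinite
representation type is of {\bf amenable representation type} if the family of
all its modules is hyperfinite. The modules $M$ and $N$ are {\bf $\e$-close} if
some module of dimension at least $(1-\e)\max(\dim M,\dim N)$ embeds into both.
Our aim is to give a simple proof of the main result of \cite{Elek}.

\begin{theorem}[Elek]\label{string}
Let $R$ be a string algebra. For each $\e>0$ there is $\delta>0$ such that any
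two non-zero modules $M,N$ satisfying
\begin{equation}\label{near}
1-\delta\leq\frac{\dim M}{\dim N}\leq 1+\delta\qquad\mbox{and}\qquad
d_R(\rk_M,\rk_N)<\delta
\end{equation}
are $\e$-close.
\end{theorem}

\noindent
The original proof goes through graph limits. Sums of string modules are encoded
by colored graphs, and the convergence of rank functions is shown to be
equivalent to the Benjamini--Schramm convergence of these graphs. After a second
encoding, by planar graphs, the theorem of Newman and Sohler \cite{NS} is
applied. Small band modules are treated separately, using the isolated points of
the Ziegler spectrum. We replace all these steps by one averaging argument,
which gives the following more general result.

\begin{theorem}\label{general}
Let $R$ be any finite dimensional $K$-algebra and let $\cM\subset\rmod$ be
hyperfinite. For each $\e>0$ there is $\delta>0$ such that any two non-zero
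modules $M\in\cM$ and $N\in\rmod$ satisfying {\rm(\ref{near})} are $\e$-close.
\end{theorem}

\noindent
The case $\cM=\rmod$ proves Conjecture 1 of \cite{Elek}, which asserts
Theorem \ref{string} for all algebras of amenable representation type. We know of
no earlier proof of the conjecture. It covers, for instance, the path algebras
of extended Dynkin quivers and the finite dimensional clannish algebras, whose
module categories are hyperfinite by the work of Eckert \cite{Eck1,Eck2}. The
conjecture is also the hypothesis of Elek's theorem on the testability of stable
module parameters \cite[Section 14]{Elek}.

The proof of Theorem \ref{general} is self-contained. To deduce
Theorem \ref{string} we check in Section \ref{strings} that the modules over a
string algebra form a hyperfinite family. There, as in \cite{Elek}, we use the
classification of these modules by strings and bands. This is the only result of
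representation theory that we quote without proof.

\vskip 0.1in
\noindent
{\bf Earlier work.}
Theorem \ref{general} is the analogue for modules of the Newman--Sohler theorem.
The closest predecessor of our method is the embedding criterion of Kerkmann and
Reineke \cite[Theorem 1.3]{KR}, which rests on Crawley-Boevey's work on general
representations of quivers \cite{CB1}. Over an algebraically closed field, they
characterize the existence of embeddings $M^r\to N^r$ for all large $r$ by
inequalities between differences of Hom-dimensions, a linear form of Hall's
marriage condition. The same differences appear in (\ref{orbit}) below.
Proposition \ref{embed} can be viewed as an approximate version of their
criterion over a finite field, in which no powers are taken and the error does
not depend on the number of summands. We prove it by the standard first moment
method. For a related uniqueness theorem, on linear sofic representations of
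amenable algebras, see Bachner \cite{Bach}.

\section{Random homomorphisms have small kernels}\label{random}
Write $[Y,T]:=\dim\Hom_R(Y,T)$. For $y\in Y$, consider the subspace of all
possible images of $y$ in $T$,
$$T(Y,y):=\{f(y)\,\mid\, f\in\Hom_R(Y,T)\}\,.$$
The evaluation map $f\mapsto f(y)$ is linear, and its kernel is
$\Hom_R(Y/Ry,T)$. Therefore,
\begin{equation}\label{orbit}
\dim T(Y,y)=[Y,T]-[Y/Ry,T]\,.
\end{equation}

\begin{propo}\label{embed}
Let $M,N,X$ be modules, let $d=\dim X\geq 1$, and put
$$\Delta:=\max_{u\in X^d}\left(\dim M(X^d,u)-\dim N(X^d,u)\right).$$
Let $P=P_1\oplus\dots\oplus P_k$ be a submodule of $M$, where each $P_i$ is
isomorphic to a direct summand of $X$. Then some submodule of $P$ of codimension
at most $d(d^2+\Delta)$ embeds into $N$.
\end{propo}

\noindent
We need two lemmas. The first one says that the elements of $P$ fall into at
most $|X^d|=q^{d^2}$ types, however large $k$ is.

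\begin{lemma}\label{types}
For each $x\in P$ there is $u_x\in X^d$ such that $T(P,x)=T(X^d,u_x)$ for every
module $T$.
\end{lemma}
\begin{proof}
For any tuple $v=(v_1,\dots,v_r)\in X^r$ we have
\begin{align*}
T(X^r,v)&=\{g_1(v_1)+\dots+g_r(v_r)\,\mid\, g_i\in\Hom_R(X,T)\}\\
&=\Span\{g(w)\,\mid\, g\in\Hom_R(X,T),\ w\in\Span(v_1,\dots,v_r)\}\,.
\end{align*}
So this space depends only on $T$ and on the span of the coordinates of $v$.
Identify $P$ with a direct summand of $X^k$. Every homomorphism $P\to T$ extends
to $X^k$, hence $T(P,x)=T(X^k,x)$. The coordinates of $x$ span a subspace of
$X$, and we let $u_x$ be a $d$-tuple spanning the same subspace.
\end{proof}

\begin{lemma}\label{kernel}
There is a homomorphism $f:P\to N$ with $\dim\Ker f\leq d^2+\Delta$.
\end{lemma}
\begin{proof}
Since $P$ is a submodule of $M$, every $x\in P$ lies in $M(P,x)=M(X^d,u_x)$.
Thus, for a given $u$, at most $|M(X^d,u)|$ elements $x\in P$ have $u_x=u$.

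Choose $f\in\Hom_R(P,N)$ uniformly at random. As evaluation at $x$ is linear,
$f(x)$ is uniformly distributed on $N(P,x)=N(X^d,u_x)$. Summing the
probabilities of the events $f(x)=0$, we obtain
$$\mathbb{E}\,|\Ker f|=\sum_{x\in P}\frac{1}{|N(X^d,u_x)|}
\leq\sum_{u\in X^d}\frac{|M(X^d,u)|}{|N(X^d,u)|}\leq q^{d^2+\Delta}\,.$$
For some $f$ the size of the kernel is at most the average.
\end{proof}

\begin{proof}[Proof of Proposition \ref{embed}]
Take $f$ as in Lemma \ref{kernel} and start with $P'=P$. As long as
$P'\cap\Ker f$ contains an element $x\neq 0$, delete from $P'$ a summand $P_i$ in
which $x$ has a non-zero component. Each deletion lowers
$\dim(P'\cap\Ker f)$ by at least one and $\dim P'$ by at most $d$. After at most
$d^2+\Delta$ deletions, $f$ is injective on $P'$.
\end{proof}

\section{Modules over string algebras are hyperfinite}\label{strings}
Let $Q$ be a finite quiver and let $I$ be an ideal of $KQ$ generated by paths.
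We may assume that these have length at least two, by deleting the vertices and
arrows that lie in $I$. The algebra $R=KQ/I$ is a {\bf string algebra} if
\begin{itemize}
\item at most two arrows start, and at most two arrows end, at each vertex;
\item for each arrow $\alpha$, there is at most one arrow $\beta$ with
$\beta\alpha\neq0$ in $R$, and at most one arrow $\gamma$ with
$\alpha\gamma\neq 0$ in $R$;
\item for some $c\geq 1$, all paths of length greater than $c$ lie in $I$.
\end{itemize}
By the classification theorem of Butler and Ringel \cite[Section 3]{BR} (see also
\cite[Theorem 1.2]{CB2}, where the field is arbitrary), every module over $R$ is
a direct sum of string modules and band modules. We use only the following parts
of their definitions.
\begin{itemize}
\item A {\bf string module} has a basis $z_1,\dots,z_m$ such that each vertex
idempotent sends $z_s$ to $z_s$ or $0$, and each arrow sends $z_s$ to $z_{s-1}$,
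$z_{s+1}$ or $0$.
\item A {\bf band module} is, as a vector space, a sum $V_1\oplus\dots\oplus V_n$
of copies of a finite dimensional indecomposable $K[t,t^{-1}]$-module $V$. Denote
the copy of $v\in V$ in $V_i$ by $v_i$, and set $v_{n+1}:=(tv)_1$ and
$v_0:=(t^{-1}v)_n$. On $V_i$, each vertex idempotent acts as the identity or as
zero, and each arrow acts as $v_i\mapsto v_{i-1}$, as $v_i\mapsto v_{i+1}$ or as
zero.
\end{itemize}

\begin{propo}\label{hyper}
If $R$ is a string algebra, then $\rmod$ is hyperfinite.
\end{propo}

\noindent
This is Proposition 10.1 of \cite{Elek}, and another proof is given in
\cite{Eck2}. Like Elek, we cut the modules into intervals. To handle strings and
bands together, we first unroll each band by means of a companion matrix. This
idea is used in \cite{Eck2}, following Ringel \cite{Rin}.

\begin{lemma}\label{basis}
Every string or band module has a basis $z_1,\dots,z_m$ such that
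$$Rz_s\subset\Span(z_{s-c},\dots,z_{s+c})\qquad\mbox{whenever }\ c<s\leq m-c\,.$$
\end{lemma}
\begin{proof}
For a string module, take the basis above. For a band module, $V$ is a cyclic
module $K[t]/(g)$, because $K[t,t^{-1}]$ is a principal ideal domain and $V$ is
indecomposable. Let $e=\deg g$ and $m=ne$, and put
$$z_{jn+i}:=(t^j)_i\qquad(0\leq j<e,\ \ 1\leq i\leq n)\,.$$
In both cases, if $1<s<m$, then each vertex idempotent and each arrow sends
$z_s$ to one of $0,z_{s-1},z_s,z_{s+1}$. The lemma follows, since $R$ is spanned
by the paths of length at most $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyper}]
Fix $\e>0$ and an integer $L\geq 2c/\e$. We claim that every module $M$ has a
submodule of dimension at least $(1-\e)\dim M$ which is a direct sum of modules
of dimension less than $2L$. This suffices, as there are only finitely many such
modules up to isomorphism.

The claim is preserved by direct sums and is trivial if $\dim M<L$. So let $M$ be
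a string or band module of dimension $m\geq L$, with the basis of
Lemma \ref{basis}. Partition $\{1,\dots,m\}$ into intervals $J$ with
$L\leq|J|<2L$. Let $P_J$ be the submodule generated by the vectors $z_s$,
$s\in J$, other than the first $c$ and the last $c$ of them. By the lemma,
$P_J\subset\Span(z_s\mid s\in J)$. Hence the sum of the $P_J$ is direct, and
$$2L>\dim P_J\geq|J|-2c\geq(1-\e)|J|\,.$$
Thus $\bigoplus_J P_J$ is the required submodule.
\end{proof}

\section{The proof of Theorems \ref{string} and \ref{general}}
For modules of bounded dimension we need Auslander's theorem. Over a finite
field it follows from the counting argument of Lov\'asz \cite{Lov}, which we
include.

\begin{lemma}\label{exact}
If $[Y,M]=[Y,N]$ for all modules $Y$, then $M\cong N$.
\end{lemma}
\begin{proof}
Let $\inj(Y,T)$ be the number of injective homomorphisms $Y\to T$. Sorting
homomorphisms by their kernels gives $q^{[Y,T]}=\sum_Z\inj(Y/Z,T)$, where $Z$
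runs over the submodules of $Y$. By induction on $\dim Y$, we get
$\inj(Y,M)=\inj(Y,N)$ for all $Y$. So each of $M$ and $N$ embeds into the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that the theorem fails for some $0<\e<1$. Then there are non-zero modules
$M_n\in\cM$ and $N_n\in\rmod$ which are not $\e$-close, although
$$\frac{\dim M_n}{\dim N_n}\to 1\qquad\mbox{and}\qquad
d_R(\rk_{M_n},\rk_{N_n})\to 0\,.$$
Let $m_n=\dim M_n$. Present a module $Y$ by $l$ generators and $k$ relations,
with coefficient matrix $A\in\mat_{k\times l}(R)$. Then $\Hom_R(Y,T)$ is the
kernel of $A:T^l\to T^k$, so $[Y,T]=(l-\rk_T(A))\dim T$ for $T\neq0$. By uniform
continuity, $\rk_{M_n}(A)-\rk_{N_n}(A)\to0$. Consequently,
\begin{equation}\label{homs}
\frac{[Y,M_n]-[Y,N_n]}{m_n}\to 0\qquad\mbox{for every module }Y\,.
\end{equation}

If $m_n$ has a bounded subsequence, then, up to isomorphism, some pair $(M,N)$
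occurs infinitely often among the pairs $(M_n,N_n)$. By (\ref{homs}) and
Lemma \ref{exact} we have $M\cong N$, which is impossible. Hence $m_n\to\infty$.

Apply the definition of hyperfiniteness with $\e/2$. Let $X$ be the direct sum of
the modules in the resulting finite list, and let $d=\dim X$. Each $M_n$ has a
submodule of dimension at least $(1-\e/2)m_n$ which is a direct sum of copies of
summands of $X$. By Proposition \ref{embed}, some submodule $P'_n\subset M_n$
embeds into $N_n$ and satisfies
$$\dim P'_n\geq(1-\e/2)m_n-d(d^2+\Delta_n)\,,$$
where
$$\Delta_n=\max_{u\in X^d}\left(\dim M_n(X^d,u)-\dim N_n(X^d,u)\right).$$
The set $X^d$ is finite and does not depend on $n$. So (\ref{orbit}) and
(\ref{homs}) give $\Delta_n/m_n\to0$. Since $m_n\to\infty$ and
$\dim N_n/m_n\to1$, for large $n$ we have
$$\dim P'_n\geq(1-\e)\max(\dim M_n,\dim N_n)\,.$$
That is, $M_n$ and $N_n$ are $\e$-close, contrary to their choice.
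\end{proof}

\begin{proof}[Proof of Theorem \ref{string}]
By Proposition \ref{hyper}, Theorem \ref{general} applies to $\cM=\rmod$.
\end{proof}

\noindent
{\bf Remark:} The finiteness of $K$ cannot be dropped from Theorem \ref{string}.
Over a countably infinite field, the string algebra of Example \ref{example} has
infinitely many pairwise non-isomorphic two-dimensional modules $M_\lambda$,
$\lambda\in K$. No two of them are $1/3$-close. On the other hand, by the
compactness of $\Syl(R)$, there are pairs among them whose rank functions are
arbitrarily near each other.

\end{document}
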